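# A short proof of the Jakobsen–Mazid error estimate for a deep BSDE scheme with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jakobsen and Mazid proved an $L^2$ error estimate for a deep backward multistep scheme for forward–backward SDEs with jumps, uniformly in the small-jump cutoff. We give a short proof using the Itô isometry, Pythagoras' theorem, Bessel's inequality and Gronwall's lemma. All components of the solution are estimated at once. The proof also controls the jump component in the full $L^2(\nu)$ norm and removes the quadrature error term. A few more lines replace the sum of the value-network approximation errors by their maximum.

## 1. Introduction

### Previous results

Jakobsen and Mazid [JM] introduced a neural network scheme for semilinear integro-PDEs with singular Lévy measures. Their main result, [JM, Theorem 4.5], bounds its error by discretisation errors and best-approximation errors of the networks. The constant is independent of the time grid, the small-jump cutoff and the partition of the jump space.

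Their scheme extends the Brownian schemes of Huré, Pham and Warin [HPW] and Germain, Pham and Warin [GPW]. Their proof adapts the one-step analysis of Bouchard and Touzi [BT] and Bouchard and Elie [BE]. It has three stages.

1. The loss is expanded using the martingale representation theorem, then estimated from above and below.
2. A one-step recursion is derived for an auxiliary process. The three martingale integrands are estimated separately, and the resulting conditional variances are cancelled.
3. The recursion is used a second time to recover the errors of the integrands.

This controls the jump integrand in a weighted $L^1$ norm. A further argument [JM, Remark 4.7 and Appendix B] gives an $L^2(\nu)$ bound, but loses a factor $1/\inf_j\gamma_j^2\nu(K_j)$, in the notation below. This factor blows up as the partition is refined.

I know of no other proof of this theorem. Later work treats a different, forward solver with jumps [GOP] and Brownian backward schemes with other losses [HJX, WW]. The a posteriori estimates of Bender and Steiner [BS] and Feng and Garry [FG] bound the error by residuals of a given approximation, rather than by best-approximation errors. The estimate in [FG] includes the full $L^2(\nu)$ norm.

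### What is new

We subtract the residual of the scheme from the BSDE and project. Up to residuals controlled by the minimisation, the integrand errors at all later times, in all components and on all cells, are mutually orthogonal projections of **one random variable**. A single application of Bessel's inequality bounds them all.

The proof needs no martingale representation, Itô formula, lower bound on the loss, conditional-variance cancellation or second pass. It uses no result of [JM]. It also improves the theorem in three ways:

- All integrands are controlled in their full $L^2$ norms, with no loss depending on the partition.
- The quadrature error $\mathcal R_\gamma^2(h)$ disappears.
- The sum over time steps of the value-network errors can be replaced by their maximum (Theorem 2).

Several ingredients are known. Splitting the loss orthogonally comes from [HPW, GPW]. Treating the jump integrand as an element of $L^2(\nu)$ is standard [BBP], and our projection is a discrete Kunita–Watanabe projection, as in [FG]. That multistep schemes limit the accumulation of errors goes back to Bender and Denk [BD] and Gobet and Turkedjiev [GT]. For linear regression, [GT] bounds the error by the average of the local errors instead of their sum.

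## 2. Setting and results

### The equation

Let $W$ and $\widetilde W$ be Brownian motions in $\mathbb R^d$ and $\mathbb R^n$. Let $\tilde\mu$ be a compensated Poisson measure on $E=\mathbb R^n\setminus\{0\}$ with intensity $\nu(de)\,dt$. The three are independent and are taken with respect to a common filtration $(\mathcal F_t)_{t\le T}$. We make the assumptions of [JM].

**(H1)** $m_2:=\int_E|e|^2\nu(de)<\infty$. The maps $b,\sigma$ are Lipschitz, $\beta$ is continuous, and
$$|\beta(x,e)-\beta(x',e)|\le c_0|x-x'||e|,\quad |\beta(x,e)|\le c_0(1+|x|)(1\wedge|e|),\quad |D_e\beta(x,0)|\le c_0 .$$

**(H2)** The driver $f(t,x,y,z,p)$ is $\frac12$-Hölder in $t$ and Lipschitz in each other variable, with constant $C_f$. The function $g$ is Lipschitz. The function $\gamma$ is continuous, $0\le\gamma(e)\le c_0(1\wedge|e|)$, and $|D\gamma(0)|\le c_0$.

Fix $\epsilon>0$ and $\zeta\in\{0,1\}$. Put $E^\epsilon=\{|e|>\epsilon\}$ and $\Sigma_\epsilon=\int_{|e|\le\epsilon}ee^T\nu(de)$. We collect the three integrands in the Hilbert space
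$$H=\mathbb R^d\times\mathbb R^n\times L^2(E^\epsilon,\nu),\qquad q=(z,l,u)\in H .$$
If $\zeta=0$, the middle component and all terms involving it are omitted throughout. For a predictable square-integrable $Q=(Z,L,U)$, write
$$\int Q\,dM=\int Z\,dW+\int L\,d\widetilde W+\iint_{E^\epsilon}U(e)\,\tilde\mu(de,dt).$$
We write $\|\xi\|^2=\mathbb E|\xi|^2$ for scalar, vector and $H$-valued random variables. The integral above is a martingale and satisfies the Itô isometry
$$\Big\|\int_s^tQ\,dM\Big\|^2=\int_s^t\|Q_r\|^2dr. \tag{1}$$

Define
$$A(x)=\big(\sigma(x),\,D_e\beta(x,0)\Sigma_\epsilon^{1/2},\,\beta(x,\cdot)\big)\in H^n,$$
$$F(t,x,y,q)=f\Big(t,x,y,z,\int_{E^\epsilon}u\gamma\,d\nu+D\gamma(0)\Sigma_\epsilon^{1/2}l\Big).$$
Both $\int\gamma^2d\nu$ and $|D\gamma(0)\Sigma_\epsilon^{1/2}|^2$ are at most $c_0^2m_2$. Hence $F$ is Lipschitz in $q$ with constant $\Lambda=C_f(1+2c_0^2m_2)^{1/2}$, which does not depend on $\epsilon$.

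With the superscript $\epsilon$ dropped, the FBSDE of [JM] is
$$\begin{aligned}X_t&=x+\int_0^tb(X_s)\,ds+\int_0^tA(X_{s-})\,dM,\\ Y_t&=g(X_T)+\int_t^TF_s\,ds-\int_t^TQ\,dM,\qquad F_s:=F(s,X_s,Y_s,Q_s).\end{aligned} \tag{2}$$
Let $(X,Y,Q)$ be its square-integrable solution (see [BBP]). We use only (2) and the finiteness of $\sup_t(\|X_t\|+\|Y_t\|)$ and $\int_0^T\|Q_t\|^2dt$.

### The scheme

Take any grid $0=t_0<\dots<t_N=T$. Put $\Delta_i=t_{i+1}-t_i$, $\Delta=\max_i\Delta_i$ and $\mathbb E_i=\mathbb E[\,\cdot\mid\mathcal F_{t_i}]$. For $\mathcal F_{t_i}$-measurable $q$, put $I_i(q)=\int_{t_i}^{t_{i+1}}q\,dM$. The forward Euler scheme is
$$\hat X_0=x,\qquad \hat X_{i+1}=\hat X_i+\Delta_ib(\hat X_i)+I_i(A(\hat X_i)).$$

Let $(K_j)$ be any countable Borel partition of $E^\epsilon$, with $\nu$-null cells discarded, and let $e_j\in K_j$. Let $H_h\subset H$ be the closed subspace in which $u$ equals a constant $u_j$ on each $K_j$. Put $\mathcal H_i=L^2(\mathcal F_{t_i};H_h)$. If $\gamma_j$ is the $\nu$-average of $\gamma$ over $K_j$, then
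$$\sum_ju_j\gamma_j\nu(K_j)=\int_{E^\epsilon}u\gamma\,d\nu\qquad\text{on }H_h. \tag{3}$$
The left side is the quadrature used in [JM]. So the scheme and the equation have the same driver $F$.

At time $t_i$, four separately parametrised networks provide the candidates
$$y=\mathcal Y_i(\hat X_i),\qquad q=\Big(\mathcal Z_i(\hat X_i),\,\mathcal W_i(\hat X_i),\,\sum_j\mathcal U_i(\hat X_i,e_j)\mathbf 1_{K_j}\Big).$$
As is implicit in [JM], only square-integrable candidates are admitted. They form sets $\mathcal A_i\subset L^2(\mathcal F_{t_i})$ and $\mathcal B_i\subset\mathcal H_i$. No other property of the networks is used.

Write $\Phi_i(y,q)=F(t_i,\hat X_i,y,q)$. For $i=N-1,\dots,0$, Algorithm 1 of [JM] chooses $(\hat y_i,\hat q_i)\in\mathcal A_i\times\mathcal B_i$ to minimise $\|r_i(y,q)\|^2$, where
$$\begin{aligned}r_i(y,q)&=V_{i+1}+\Delta_i\Phi_i(y,q)-y-I_i(q)-\sum_{k>i}I_k(\hat q_k),\\ V_i&=g(\hat X_N)+\sum_{k\ge i}\Delta_k\Phi_k(\hat y_k,\hat q_k).\end{aligned} \tag{4}$$
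Sums and maxima over time indices stop at $N-1$.

### The error terms

The intermediate scheme of [JM] is the pair $(v_i,w_i)$ given by
$$\begin{aligned}w_i&=\frac1{\Delta_i}\Big(\mathbb E_i[V_{i+1}\Delta W_i],\ \mathbb E_i[V_{i+1}\Delta\widetilde W_i],\ \sum_j\frac{\mathbb E_i[V_{i+1}\tilde\mu(K_j,(t_i,t_{i+1}])]}{\nu(K_j)}\mathbf 1_{K_j}\Big),\\ v_i&=\mathbb E_iV_{i+1}+\Delta_i\Phi_i(v_i,w_i).\end{aligned} \tag{5}$$
Here $\Delta W_i$ and $\Delta\widetilde W_i$ are the increments over $(t_i,t_{i+1}]$. Fact (c) below shows that $w_i\in\mathcal H_i$. If $C_f\Delta<1$, the second equation has a unique solution in $L^2(\mathcal F_{t_i})$, by contraction. The best-approximation errors are
$$\eta_i^v=\inf_{y\in\mathcal A_i}\|v_i-y\|^2,\qquad \eta_i^q=\inf_{q\in\mathcal B_i}\|w_i-q\|^2 .$$

Let $\bar Q_i$ be the orthogonal projection of $Q$, in $L^2(\Omega\times(t_i,t_{i+1}];H)$, onto the subspace $\mathcal H_i$ of processes constant in time. Put
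$$\mathcal R^2=\sum_i\int_{t_i}^{t_{i+1}}\|Q_t-\bar Q_i\|^2dt .$$
In the notation of [JM],
$$\eta_i^v=\epsilon_i^{\mathcal N,v},\qquad \eta_i^q=\epsilon_i^{\mathcal N,z}+\zeta\epsilon_i^{\mathcal N,l}+\epsilon_i^{\mathcal N,\rho},\qquad \mathcal R^2=\mathcal R^2_{Z^\epsilon}+\zeta\mathcal R^2_{L^\epsilon}+\mathcal R^2_{U^\epsilon}.$$

### Results

Fix $\kappa\in(0,1)$. Constants $C$ depend only on $\kappa$, $T$, $m_2$ and the coefficients. They do not depend on $x$, $\epsilon$, $\zeta$, the grid, the partition or the networks.

**Theorem 1.** *Assume (H1), (H2) and $C_f\Delta\le\kappa$. Then*
$$\max_i\|Y_{t_i}-\hat y_i\|^2+\sum_i\int_{t_i}^{t_{i+1}}\|Q_t-\hat q_i\|^2dt\le C\Big((1+|x|^2)\Delta+\mathcal R^2+\sum_i(\eta_i^v+\Delta_i\eta_i^q)\Big). \tag{6}$$

This contains [JM, Theorem 4.5]. The right side there is larger: it has $\Delta$ in place of $\Delta_i$, and the extra term $\mathcal R_\gamma^2(h)=\sum_j\int_{K_j}|\gamma-\gamma_j|^2d\nu$. The left side there is smaller up to a constant: it omits $L$, and measures the jump error $u$ by
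$$\Big(\sum_j\int_{K_j}|u|\gamma_j\,d\nu\Big)^2\le\sum_j\gamma_j^2\nu(K_j)\int_{E^\epsilon}u^2d\nu\le c_0^2m_2\int_{E^\epsilon}u^2d\nu .$$

The statement in [JM] displays no step restriction, but its proof takes $\Delta$ sufficiently small. A restriction is necessary, since the estimate can fail when $C_f\Delta=1$ (Section 4.1).

**Theorem 2.** *In (6), $\sum_i\eta_i^v$ can be replaced by $\max_i\eta_i^v$.*

Section 3 proves Theorem 1 for small $\Delta$, the case proved in [JM]. Section 4 covers the remaining step sizes and Theorem 2.

## 3. The proof

Put $m=1+|x|^2$. We use the textbook bounds
$$\int_0^T\|F_t\|^2dt\le Cm,\qquad \|X_T-\hat X_N\|^2+\sum_i\int_{t_i}^{t_{i+1}}\big(\|X_t-\hat X_i\|^2+\|Y_t-Y_{t_i}\|^2\big)dt\le Cm\Delta. \tag{7}$$
They do not involve the backward scheme. The appendix proves them, with constants independent of $\epsilon$.

By (1), $I_i(\mathcal H_i)$ is a closed subspace of $L^2(\Omega)$. Let $\Pi_i$ be the orthogonal projection onto it. We need three facts.

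**(a)** Each $I_i(q)$ is $\mathcal F_{t_{i+1}}$-measurable and satisfies $\mathbb E_iI_i(q)=0$. So $\Pi_i$ vanishes on $L^2(\mathcal F_{t_i})$, and the ranges of the $\Pi_i$ are mutually orthogonal.

**(b)** By (1) and the definition of $\bar Q_i$, we have $\Pi_i\int_{t_i}^TQ\,dM=I_i(\bar Q_i)$. Also, for $q\in\mathcal H_i$,
$$\int_{t_i}^{t_{i+1}}\|Q_t-q\|^2dt=\int_{t_i}^{t_{i+1}}\|Q_t-\bar Q_i\|^2dt+\|I_i(\bar Q_i-q)\|^2 .$$

**(c)** $\Pi_iV_{i+1}=I_i(w_i)$. To see this, write $\Pi_iV_{i+1}=I_i(w)$ and test against $I_i(\mathbf 1_Gc)$, with $G\in\mathcal F_{t_i}$ and $c\in H_h$. By (1), $\Delta_i\langle w,c\rangle_H=\mathbb E_i[V_{i+1}I_i(c)]$. Taking for $c$ the coordinate vectors and the indicators $\mathbf 1_{K_j}$ gives the formula in (5).

Write $\hat r_i=r_i(\hat y_i,\hat q_i)$, and set
$$\rho=\max_i\|\mathbb E_i\hat r_i\|^2+\sum_i\|\Pi_i\hat r_i\|^2,\qquad S=m\Delta+\mathcal R^2+\rho,$$
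$$\mathcal E_k=\max_{i\ge k}\|Y_{t_i}-\hat y_i\|^2+\sum_{i\ge k}\int_{t_i}^{t_{i+1}}\|Q_t-\hat q_i\|^2dt .$$
Step 1 bounds $\rho$. Steps 2–4 show that $\mathcal E_0\le CS$.

### Step 1. Pythagoras

By (4), (5), (a) and (c),
$$\mathbb E_ir_i(y,q)=v_i-y+\Delta_i\big(\Phi_i(y,q)-\Phi_i(v_i,w_i)\big),\qquad \Pi_ir_i(y,q)=I_i(w_i-q). \tag{8}$$
The remaining orthogonal component $(1-\mathbb E_i-\Pi_i)r_i(y,q)$ does not depend on $(y,q)$. So $(\hat y_i,\hat q_i)$ also minimises $\|\mathbb E_ir_i\|^2+\|\Pi_ir_i\|^2$. By (8) and the Lipschitz property, this quantity is at most $C(\|v_i-y\|^2+\Delta_i\|w_i-q\|^2)$ at any candidate $(y,q)$. Hence
$$\|\mathbb E_i\hat r_i\|^2+\|\Pi_i\hat r_i\|^2\le C(\eta_i^v+\Delta_i\eta_i^q),\qquad\text{and so}\qquad \rho\le C\sum_i(\eta_i^v+\Delta_i\eta_i^q). \tag{9}$$

### Step 2. The error identity

For $t\in(t_i,t_{i+1}]$, put $\delta_t=F_t-\Phi_i(\hat y_i,\hat q_i)$. Define
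$$D_i=g(X_T)-g(\hat X_N)+\int_{t_i}^T\delta_s\,ds,\qquad \psi(t)=\|g(X_T)-g(\hat X_N)\|+\int_t^T\|\delta_s\|\,ds .$$
The function $\psi$ is finite and nonincreasing, and $\|D_i\|\le\psi_i:=\psi(t_i)$. Equations (2) and (4) give
$$Y_{t_i}-\hat y_i+\int_{t_i}^TQ\,dM-\sum_{k\ge i}I_k(\hat q_k)=D_i+\hat r_i .$$
Apply $\mathbb E_i$ and $\Pi_i$, using (a) and (b):
$$Y_{t_i}-\hat y_i=\mathbb E_iD_i+\mathbb E_i\hat r_i,\qquad I_i(\bar Q_i-\hat q_i)=\Pi_iD_i+\Pi_i\hat r_i. \tag{10}$$

### Step 3. Bessel

For $i\ge k$, the difference $D_k-D_i$ is $\mathcal F_{t_i}$-measurable. So $\Pi_iD_i=\Pi_iD_k$ by (a), and Bessel's inequality gives
$$\sum_{i\ge k}\|\Pi_iD_i\|^2=\sum_{i\ge k}\|\Pi_iD_k\|^2\le\|D_k\|^2\le\psi_k^2 .$$
Also $\|\mathbb E_iD_i\|\le\psi_k$ for $i\ge k$. Therefore (10) and (b) yield
$$\mathcal E_k\le\mathcal R^2+2\rho+4\psi_k^2. \tag{11}$$

### Step 4. Gronwall

For $t\in(t_i,t_{i+1}]$, the Lipschitz property gives
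$$\|\delta_t\|\le a_t+C_f\|Y_{t_i}-\hat y_i\|+\Lambda\|Q_t-\hat q_i\|, \tag{12}$$
where $a_t=C_f(\Delta^{1/2}+\|X_t-\hat X_i\|+\|Y_t-Y_{t_i}\|)$. By (7), $\psi_N^2+\int_0^Ta_t^2dt\le Cm\Delta$. So (11) and (12) give a constant $C_1$ with
$$\int_{t_k}^T\|\delta_t\|^2dt\le C(m\Delta+\mathcal E_k)\le C_1(S+\psi_k^2).$$
Since $\psi'(t)=-\|\delta_t\|$ almost everywhere,
$$\psi_k^2=\psi_N^2+2\int_{t_k}^T\psi(t)\|\delta_t\|\,dt\le\psi_N^2+2C_1\int_{t_k}^T\psi(t)^2dt+\frac1{2C_1}\int_{t_k}^T\|\delta_t\|^2dt .$$
The last term is at most $(S+\psi_k^2)/2$. As $\psi$ is nonincreasing, we obtain
$$\psi_k^2\le CS+4C_1\sum_{i\ge k}\Delta_i\psi_i^2. \tag{13}$$

If $\Delta\le1/(8C_1)$, the term $i=k$ is absorbed into the left side, and the discrete Gronwall lemma gives $\psi_0^2\le CS$. Then $\mathcal E_0\le CS$ by (11). Together with (9), this is (6). ∎

**Remark.** Minimality is used only in Step 1. If the $i$-th loss is minimised only up to a tolerance $\tau_i$, then (6) holds with $C\sum_i\tau_i$ added. This covers the case where the infimum is not attained.

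## 4. Complements

### 4.1. All step sizes with $C_f\Delta\le\kappa$

Smallness of $\Delta$ was used only after (13). To complete Theorem 1, it suffices to prove
$$\psi_i\le C(\sqrt S+\psi_{i+1}). \tag{14}$$
Indeed, (13) then gives $\psi_k^2\le CS+C\sum_{i\ge k}\Delta_i\psi_{i+1}^2$. Since $\psi_N^2\le CS$, Gronwall's lemma applies with nothing to absorb.

As $\Phi_i(\hat y_i,\hat q_i)$ is $\mathcal F_{t_i}$-measurable, we have $\Pi_iD_i=\Pi_i\big(D_{i+1}+\int_{t_i}^{t_{i+1}}F_t\,dt\big)$. By (7), its norm is at most $\psi_{i+1}+C\sqrt{m\Delta}$. So (10) and (b) give
$$\int_{t_i}^{t_{i+1}}\|Q_t-\hat q_i\|^2dt\le C(S+\psi_{i+1}^2),\qquad \|Y_{t_i}-\hat y_i\|\le\psi_i+\sqrt S .$$
Integrating (12) over one step now yields
$$\psi_i=\psi_{i+1}+\int_{t_i}^{t_{i+1}}\|\delta_t\|\,dt\le C(\sqrt S+\psi_{i+1})+\kappa\psi_i .$$
Since $\kappa<1$, this proves (14). ∎

One cannot take $\kappa=1$. Let $T=N=1$, $b=\sigma=\beta=\gamma=g=0$ and $f=y$. Then $Y=0$, $Q=0$ and $r_0(y,q)=-I_0(q)$. So $(\hat y_0,0)$ is a minimiser for every constant $\hat y_0$. The pair $(v_0,w_0)=(0,0)$ solves (5) and has zero approximation error. The right side of (6), like that of the estimate in [JM], equals $Cm$. The left side is $\hat y_0^2$, which is arbitrary.

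### 4.2. Proof of Theorem 2

Since $\mathcal E_0\le CS$, we only need a better bound on $\rho$. Fix $i$ and $q\in\mathcal B_i$, and compare the minimiser with the candidate $(\hat y_i,q)$. Put
$$s=\|w_i-\hat q_i\|,\quad s'=\|w_i-q\|,\quad p=\|\mathbb E_i\hat r_i\|,\quad p'=\|\mathbb E_ir_i(\hat y_i,q)\| .$$
By (8), $|p'-p|\le\Lambda\Delta_i(s+s')$. By Step 1, $p^2+\Delta_is^2\le p'^2+\Delta_is'^2$. Hence
$$\Delta_i(s-s')(s+s')\le(p'-p)(p'+p)\le\Lambda\Delta_i(s+s')(p+p'),$$
and therefore
$$s\le s'+\Lambda(p+p')\le s'+2\Lambda p+\Lambda^2\Delta_i(s+s').$$
By (9), $p^2+\Delta_i^2s^2\le C(\eta_i^v+\eta_i^q)$. Taking the infimum over $q$ thus gives $s^2\le C(\eta_i^v+\eta_i^q)$, that is,
$$\|\Pi_i\hat r_i\|^2\le C\Delta_i(\eta_i^v+\eta_i^q).$$
Sum over $i$, and use (9) for $\max_i\|\mathbb E_i\hat r_i\|^2$. This gives $\rho\le C\big(\max_i\eta_i^v+\sum_i\Delta_i\eta_i^q\big)$. ∎

## Appendix. The standard bounds (7)

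**Forward equation.** We have $\beta(x,0)=0$. Letting $e\to0$ in (H1) therefore shows that $x\mapsto D_e\beta(x,0)$ is $c_0$-Lipschitz in operator norm. For any matrix $B$, the Frobenius norm satisfies $|B\Sigma_\epsilon^{1/2}|^2=\int_{|e|\le\epsilon}|Be|^2\nu(de)$. It follows that $|A(x)-A(x')|\le C|x-x'|$ and $|A(0)|\le C$, uniformly in $\epsilon$.

By (1), $\|X_t\|^2\le Cm+C\int_0^t\|X_s\|^2ds$. So $\|X_t\|^2\le Cm$, and then $\|X_t-X_s\|^2\le Cm|t-s|$. Again by (1),
$$\|X_{t_k}-\hat X_k\|^2\le C\sum_{i<k}\int_{t_i}^{t_{i+1}}\|X_t-\hat X_i\|^2dt\le Cm\Delta+C\sum_{i<k}\Delta_i\|X_{t_i}-\hat X_i\|^2 .$$
The discrete Gronwall lemma gives the bounds on $X$ in (7).

**Backward equation.** Put $\chi(t)=\|g(X_T)\|+\int_t^T\|F_s\|\,ds$. Since $Y_t$ is orthogonal to $\int_t^TQ\,dM$, equation (2) gives
$$\|Y_t\|^2+\int_t^T\|Q_s\|^2ds\le\chi(t)^2 .$$
The linear growth of $F$ then gives $\int_t^T\|F_s\|^2ds\le C_2(m+\chi(t)^2)$. As in Step 4,
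$$\chi(t)^2=\chi(T)^2+2\int_t^T\chi(s)\|F_s\|\,ds\le Cm+2C_2\int_t^T\chi(s)^2ds+\tfrac12\chi(t)^2 .$$
By Gronwall's lemma, $\chi(0)^2\le Cm$. Hence $\int_0^T(\|F_s\|^2+\|Q_s\|^2)ds\le Cm$. Finally, for $t\in[t_i,t_{i+1}]$,
$$\|Y_t-Y_{t_i}\|^2\le2\int_{t_i}^{t_{i+1}}\big(T\|F_s\|^2+\|Q_s\|^2\big)ds .$$
Integrating in $t$ and summing over $i$ gives the bound on $Y$ in (7). ∎
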